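# Q-FACTORIAL TORIC VARIETIES COVERED BY LINES: A SHORT PROOF AND A CORRECTION

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give an elementary proof that a $\mathbb{Q}$-factorial toric variety covered by lines is a finite quotient of a locally trivial toric bundle, whose fiber is a product of projective joins. Casagrande and Di Rocco stated this without the finite quotient. We show that the quotient cannot always be omitted, and determine exactly when it can.

## INTRODUCTION

A projective variety $X\subset\mathbb{P}^m$ is *covered by lines* if each of its points lies on a line contained in $X$. When $X$ is toric and $\mathbb{Q}$-factorial, Casagrande and Di Rocco [CDR08, Theorem 4.2] describe it as a bundle whose fiber is a product of projective joins. We give a short proof of this structure theorem, in the following corrected form.

**Theorem 3.2.** *Let $X\subset\mathbb{P}^m$ be a $\mathbb{Q}$-factorial toric variety covered by lines. There is a unique equivariant contraction $\phi\colon X\to Z$ onto a projective $\mathbb{Q}$-factorial toric variety such that, for some finite toric cover $q\colon\widetilde X\to X$:*

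(i) *the induced contraction $\widetilde\phi\colon\widetilde X\to\widetilde Z$ is Zariski locally trivial, with fiber a product $J_1\times\cdots\times J_r$ of toric varieties;*

(ii) *each $J_i$ is $\mathbb{Q}$-factorial of Picard number 1, and $q$ embeds it in $\mathbb{P}^m$ as a projective join of disjoint invariant subvarieties;*

(iii) *$\phi$ contracts every line of $X$ that meets the open orbit.*

The statement in [CDR08] is this one with $\widetilde X=X$. **In that form the theorem is false**, so it cannot be proved as printed.

**Proposition 4.3.** *For $k=1,2$, let $X_k\subset\mathbb{P}^{3k+3}$ be the double cover $t^2=y_0y_1z_0z_1$ of $\mathbb{P}^2\times\mathbb{P}^k$, embedded by $t$ and the products $y_iz_j$. Then $X_k$ is toric, $\mathbb{Q}$-factorial and covered by lines. No contraction of $X_k$ satisfying (iii) is locally trivial with fiber a product of varieties of Picard number 1.*

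For the threefold $X_1$ local triviality fails, because quadric cones degenerate to double planes. For the fourfold $X_2$ even the general fiber is not a product. The cover that we construct is trivial for every $X$ for which the original statement is true (Theorem 4.1), so our proof gives that statement in all the cases where it holds. These include $X$ smooth, $X$ of Picard number 1, and $\dim X\le 2$.

The argument in [CDR08] has three stages. Elementary fibrations come from the theorem of [BCD07] on covering families and extremal rays. Their fibers are classified using the toric cone theorem and a degeneration of lines. The fibrations are then combined.

Our proof uses no Mori theory and no degeneration, and rests on two observations. First, the orders of vanishing of monomials along a line place the vertices of the polytope of $X$ on two parallel hyperplanes. Second, a step along an edge from one hyperplane to the other changes only one facet, because the polytope is simple. This splits the fan, and the theorem can be read off from the splitting.

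The first observation is known. Ito [Ito15] showed that a polarized toric variety is covered by lines exactly when its polytope has lattice width one, and Furukawa–Ito [FI21] and Ilten–Zotine [IZ17] refined this. We prove the case we need in Lemma 2.2, essentially as in [FI21, §3]. The second observation, Lemma 2.4, replaces the appeal to [BCD07]. It is close in spirit to the classification of simple 0/1-polytopes in [KW00]. The sets of rays it produces are primitive collections in the sense of [Bat91], of the kind attached to contractions of fiber type in [Rei83]. The dimension count in Lemma 3.1 is taken from the proof of [CDR08, Theorem 2.6]. The difference between splitting a fan over $\mathbb{Q}$ and over $\mathbb{Z}$ is well known, see [CLS11, §3.3] and [FS26], but we have not seen its effect on this theorem pointed out.

## Contents

1. Notation and preliminaries
2. Lines and simple polytopes
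3. The structure theorem
4. Local triviality

## 1. Notation and preliminaries

The ground field is $\mathbb{C}$, and toric varieties are normal. The toric facts recalled here can be found in [Ful93, CLS11].

**Contractions and joins.** A *contraction* is a surjective morphism with connected fibers between normal projective varieties. It is determined by its fibers, up to isomorphism of the target, and uniqueness is meant in this sense.

The *projective join* of two disjoint subvarieties $V_0,V_1\subset\mathbb{P}^m$ is the union of the lines meeting both. It is closed and irreducible, of dimension $\dim V_0+\dim V_1+1$. Joins of more subvarieties are formed by iteration. Every join is covered by lines.

**The polytope.** Throughout, $X\subset\mathbb{P}^m$ is a projective $\mathbb{Q}$-factorial toric variety, with dual lattices $N,M$ and fan $\Sigma_X$ in $N_\mathbb{Q}$. We identify the open orbit with the torus $T$. We write $\chi^u$ for the character given by $u\in M$, $\lambda_v$ for the one parameter subgroup given by $v\in N$, and $V(\sigma)$ for the orbit closure given by a cone $\sigma$. The cone generated by a set $S$ is $\langle S\rangle$.

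Let $P\subset M_\mathbb{Q}$ be the lattice polytope of $\mathcal{O}_X(1)$. It is simple, with normal fan $\Sigma_X$. We identify each facet with its primitive inner normal in $N$, and denote by $G_w$ the set of facets through a vertex $w$. We use the following facts.

- (P1) Each $G_w$ is a basis of $N_\mathbb{Q}$, and the $\langle G_w\rangle$ are the maximal cones of $\Sigma_X$.
- (P2) If $w'$ is adjacent to $w$, then $G_{w'}$ is obtained from $G_w$ by replacing one element. Every element of $G_w$ is replaced for some such $w'$.
- (P3) Let $v\in N_\mathbb{Q}$, and let $I$ be the set of facets containing the face of $P$ on which $v$ is minimal. Then $v=\sum_{x\in I}c_xx$ with all $c_x>0$.

**Sublattices.** Let $\Delta\subset N$ be a saturated sublattice such that $\Delta_\mathbb{Q}$ is a union of cones of $\Sigma_X$. With the lattice $\Delta$, these cones define a complete toric variety $Y$. With the lattice $N$, they define an open subset of $X$ which is the product of $Y$ and a torus. Hence $Y$ is the closure in $X$ of the subtorus $T_\Delta$.

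A sublattice $\widetilde N\subset N$ of finite index, with the same fan $\Sigma_X$, defines a *finite toric cover* $q\colon \widetilde X\to X$. It is the quotient by a subgroup of the torus of $\widetilde X$ isomorphic to $N/\widetilde N$. A contraction $\phi\colon X\to Z$ *induces* a contraction $\widetilde\phi\colon\widetilde X\to\widetilde Z$, by Stein factorization of $\phi\circ q$.

In a product of toric varieties, we identify each factor with its copy through the unit $1$ of the torus.

## 2. Lines and simple polytopes

In this section we show how the lines in $X$ split the fan $\Sigma_X$.

**Definition 2.1.** A *Cayley function* is an affine function $h\colon M_\mathbb{Q}\to\mathbb{Q}$ with $h(M)\subseteq\mathbb{Z}$, whose minimum on $P$ is $0$ and whose maximum on $P$ is $1$.

The linear part of such a function belongs to $N$, and its value at each vertex is $0$ or $1$.

**Lemma 2.2.** *Let $\ell\subset X$ be a line meeting $T$. Then a Cayley function exists. If $u\in M$ is orthogonal to the linear parts of all Cayley functions, then $\chi^u$ is constant on $\ell\cap T$.*

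*Proof.* For $u\in M$, let $s_u=\chi^us_0$ be the corresponding rational section of $\mathcal{O}_X(1)$. It has no zeros or poles on $T$. The sections $s_u$ with $u\in P\cap M$ are regular and generate $\mathcal{O}_X(1)$. For each of the finitely many points $p\in\ell\smallsetminus T$, set
$$h_p(u):=\operatorname{ord}_p(s_u|_\ell).$$
This is an integer valued affine function on $M$, with linear part $u\mapsto\operatorname{ord}_p(\chi^u|_\ell)$, and its minimum on $P$ is $0$. Since $\ell$ has degree one,
$$\sum_p h_p=1.$$
So each $h_p$ is either zero or a Cayley function, and they are not all zero. If $u$ is orthogonal to their linear parts, then $\chi^u|_\ell$ has no zeros or poles, and is constant. ∎

Let $h$ be a Cayley function with linear part $v$. For $j=0,1$, let $I_j$ be the set of facets containing the face $P\cap\{h=j\}$. The sets $I_0,I_1$ are nonempty, and they are disjoint because no facet contains all the vertices. By (P3),
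$$v=\sum_{x\in I_0}c_xx,\qquad -v=\sum_{x\in I_1}c_xx,\qquad\text{hence}\qquad\sum_{x\in I_0\cup I_1}c_xx=0, \tag{1}$$
with all $c_x>0$.

**Definition 2.3.** The set $I_0\cup I_1$ is the *block* of $h$.

**Lemma 2.4.** *Let $B$ be a block and $w$ a vertex of $P$.*

(i) *Exactly one element $y$ of $B$ is not in $G_w$.*

(ii) *For every $x\in B\smallsetminus\{y\}$ there is a vertex $w'$ with $G_{w'}=(G_w\smallsetminus\{x\})\cup\{y\}$.*

(iii) *Distinct blocks are disjoint.*

*Proof.* (i) Let $B$ be the block of $h$. Replacing $h$ by $1-h$ if necessary, assume $h(w)=0$, so that $I_0\subseteq G_w$. Since $h$ is not maximal at $w$, it increases along some edge at $w$. The other end $w'$ of this edge has $h(w')=1$, so $I_1\subseteq G_{w'}$. By (P2), $G_w$ misses at most one element of $B$. It misses at least one, because $B$ is linearly dependent by (1).

(ii) Take $w'$ adjacent to $w$ with $x\notin G_{w'}$. By (i) we have $y\in G_{w'}$, so $y$ is the element that replaces $x$.

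(iii) Let $B'$ be a block, $x\in B\cap B'$, and $y\in B\smallsetminus\{x\}$. Choose a vertex $w$ outside the facet $y$, and take $w'$ as in (ii). By (i), $G_w$ and $G_{w'}$ contain the same number of elements of $B'$. Since $x\in B'$, also $y\in B'$. Thus $B\subseteq B'$, and equality follows by symmetry. ∎

Let $B_1,\dots,B_r$ be the distinct blocks, and let $\mathcal{E}$ be the collection of the sets $G_w\smallsetminus(B_1\cup\dots\cup B_r)$, where $w$ runs over the vertices. Set
$$\Delta_i:=N\cap\operatorname{Span}B_i,\qquad \Lambda_E:=N\cap\operatorname{Span}E\quad(E\in\mathcal{E}).$$

**Corollary 2.5.** *The sets $G_w$ are exactly the sets*
$$(B_1\smallsetminus\{x_1\})\sqcup\dots\sqcup(B_r\smallsetminus\{x_r\})\sqcup E,\qquad x_i\in B_i,\quad E\in\mathcal{E}. \tag{2}$$
*The cones over the proper subsets of $B_i$ form a subfan $\Sigma_i$ of $\Sigma_X$ with support $(\Delta_i)_\mathbb{Q}$. For every $E\in\mathcal{E}$, the sum*
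$$N_E:=\Delta_1\oplus\dots\oplus\Delta_r\oplus\Lambda_E$$
*is direct and has finite index in $N$.*

*Proof.* By Lemma 2.4 (i) and (iii), every $G_w$ has the form (2). By Lemma 2.4 (ii), each $x_i$ can be changed at will without changing the rest. By (1) and (P1), each $B_i\smallsetminus\{x_i\}$ is a basis of $(\Delta_i)_\mathbb{Q}$. The cones over these bases cover $(\Delta_i)_\mathbb{Q}$, because the relation (1) has positive coefficients. The last assertion holds because (2) is a basis of $N_\mathbb{Q}$. ∎

## 3. The structure theorem

In this section we translate Corollary 2.5 into geometry. Let $J_i\subset X$ be the closure of $T_{\Delta_i}$, that is, the toric variety with lattice $\Delta_i$ and fan $\Sigma_i$. This fan is simplicial with $\dim J_i+1$ rays, so $J_i$ is $\mathbb{Q}$-factorial of Picard number 1.

**Lemma 3.1.** *Each $J_i\subset\mathbb{P}^m$ is the projective join of two disjoint invariant subvarieties of $J_i$.*

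*Proof.* Let $B_i=I_0\cup I_1$ be the block of $h$, and let $v\in\Delta_i$ be the linear part of $h$. Let $V_0,V_1\subset J_i$ be the orbit closures given by the cones $\langle I_0\rangle,\langle I_1\rangle\in\Sigma_i$. They are disjoint, since no cone contains $B_i$. Moreover
$$\dim V_0+\dim V_1+1=2\dim J_i-|B_i|+1=\dim J_i.$$

Fix $t\in T_{\Delta_i}$. By (1), the curve $z\mapsto\lambda_v(z)t$ tends to a point of $V_0$ as $z\to0$, and to a point of $V_1$ as $z\to\infty$. In the homogeneous coordinates $s_u$ it is
$$z\longmapsto\big(z^{h(u)}\chi^u(t)\big)_{u\in P\cap M},\qquad h(u)\in\{0,1\}.$$
The coordinates of $\mathbb{P}^m$ restrict to linear combinations of these $s_u$, so the closure of the curve is a line. Hence the join of $V_0$ and $V_1$ contains $T_{\Delta_i}$. Being closed and irreducible of dimension $\dim J_i$, it equals $J_i$. ∎

**Theorem 3.2.** *Let $X\subset\mathbb{P}^m$ be a $\mathbb{Q}$-factorial toric variety covered by lines. There is a unique equivariant contraction $\phi\colon X\to Z$ onto a projective $\mathbb{Q}$-factorial toric variety such that, for some finite toric cover $q\colon\widetilde X\to X$:*

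(i) *the induced contraction $\widetilde\phi\colon\widetilde X\to\widetilde Z$ is Zariski locally trivial, with fiber a product $J_1\times\cdots\times J_r$ of toric varieties;*

(ii) *each $J_i$ is $\mathbb{Q}$-factorial of Picard number 1, and $q$ embeds it in $\mathbb{P}^m$ as a projective join of disjoint invariant subvarieties;*

(iii) *$\phi$ contracts every line of $X$ that meets the open orbit.*

*Proof.* By Lemma 2.2 we have $r\ge1$. Set $\Delta:=N\cap\operatorname{Span}(B_1\cup\dots\cup B_r)$. Choose a maximal cone $\tau$ of $\Sigma_1\times\dots\times\Sigma_r$, and let $Z:=V(\tau)\subset X$. This is a projective toric variety with lattice $N/\Delta$. By (2), its maximal cones are the images $\sigma_E$ of the cones $\langle E\rangle$, for $E\in\mathcal{E}$. They are simplicial, so $Z$ is $\mathbb{Q}$-factorial. The surjection $N\to N/\Delta$ maps the cone over (2) onto $\sigma_E$, so it defines an equivariant contraction $\phi\colon X\to Z$.

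By (1), the linear part of every Cayley function lies in $\Delta$. The characters of the torus of $Z$ are the $\chi^u$ with $u\in M\cap\Delta^\perp$, so Lemma 2.2 gives (iii).

The inverse image of $\sigma_E$ in $N_\mathbb{Q}$ is $\Delta_\mathbb{Q}+\langle E\rangle$. By Corollary 2.5, the part of $\Sigma_X$ lying over $\sigma_E$ is therefore the product fan
$$\Sigma_1\times\dots\times\Sigma_r\times\{\text{faces of }\langle E\rangle\}.$$
To make the lattice a product as well, let $q$ be the cover defined by
$$\widetilde N:=\bigcap_{E\in\mathcal{E}}N_E. \tag{3}$$
For every $E$ we have $\bigoplus_i\Delta_i\subseteq\widetilde N\subseteq N_E$, and hence
$$\widetilde N=\Delta_1\oplus\dots\oplus\Delta_r\oplus(\widetilde N\cap\Lambda_E).$$
The variety $\widetilde Z$ has the fan of $Z$ and the lattice $\widetilde N/\bigoplus_i\Delta_i\cong\widetilde N\cap\Lambda_E$. So over the affine chart $U_E\subset\widetilde Z$ given by $\sigma_E$, the morphism $\widetilde\phi$ is the projection
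$$J_1\times\dots\times J_r\times U_E\longrightarrow U_E.$$
This proves (i). The inclusion $\widetilde N\subset N$ is the identity on $\Delta_i$, so $q$ maps the $i$-th factor isomorphically onto $J_i\subset X$. Thus (ii) follows from Lemma 3.1.

Finally, let $\phi$ and $\phi'$ be any two contractions as in the statement. Each factor $J_i$ of $\phi$ is a join, so it contains a line through $1\in T$. This line is contracted by $\phi'$. Since $J_i$ has Picard number 1, all of $J_i$ is contracted. By the rigidity lemma, $\phi'\circ q$ contracts $J_1\times\dots\times J_r$, and then, by local triviality, every fiber of $\widetilde\phi$. So $\phi'$ contracts every fiber of $\phi$. By symmetry the two contractions have the same fibers, and they coincide. ∎

## 4. Local triviality

In this section we decide when the cover $q$ is needed. We assume that $X$ is covered by lines, and keep the notation of the previous proof.

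Let $F$ be the fiber of $\phi$ through $1$. It is the toric variety with lattice $\Delta$ and fan $\Sigma_1\times\dots\times\Sigma_r$. The reduced fiber over the fixed point $V(\sigma_E)$ is $F_E:=V(\langle E\rangle)$, with lattice $N/\Lambda_E$. The fibers of $\widetilde\phi$ over $1$ and over the fixed point of $U_E$ both have lattice $\bigoplus_i\Delta_i$. So they map onto $F$ and $F_E$ with degrees $[\Delta:\bigoplus_i\Delta_i]$ and $[N:N_E]$ respectively. Since $q^*\mathcal{O}_X(1)$ has the same degree $d$ on all fibers of $\widetilde\phi$, we obtain
$$d=\Big[\Delta:\bigoplus_i\Delta_i\Big]\deg F=[N:N_E]\deg F_E. \tag{4}$$

**Theorem 4.1.** *The following are equivalent:*

(i) *Theorem 3.2 holds with $\widetilde X=X$, as asserted in [CDR08, Theorem 4.2];*

(ii) *$N=N_E$ for every $E\in\mathcal{E}$, that is, the cover (3) is trivial.*

*Proof.* The proof of Theorem 3.2 shows that (ii) implies (i).

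Assume (i). By uniqueness, the contraction in question is $\phi$. So $F$ is a product of $\mathbb{Q}$-factorial toric varieties of Picard number 1. In the fan of such a product, the sets of rays of the factors are the minimal sets of rays not contained in a cone. For $F$ these are $B_1,\dots,B_r$, so $\Delta=\bigoplus_i\Delta_i$. Since $\phi$ is locally trivial, it is flat with reduced fibers, and $\deg F_E=\deg F$. Now (4) gives $N=N_E$. ∎

**Corollary 4.2.** *One can take $\widetilde X=X$ if $X$ is smooth, if $X$ has Picard number 1, if every $J_i$ is a linear space, or if $\dim X\le2$.*

*Proof.* If $X$ is smooth, the set (2) is a basis of $N$ contained in $N_E$. If $X$ has Picard number 1, a block must contain all the facets, so $\Delta_1=N$.

Suppose that every $J_i$ is linear, of dimension $k_i$. Then $d=(k_1+\dots+k_r)!/(k_1!\cdots k_r!)$. The polytope of $F_E$ has normal fan $\Sigma_1\times\dots\times\Sigma_r$, so it is affinely a product of simplices of dimensions $k_i$. Its normalized volume $\deg F_E$ is $d$ times the absolute determinant of the edge vectors at a vertex. This determinant is an integer, so (4) forces $N=N_E$.

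If $\dim X\le 2$, then either $J_1=X$ or every $J_i$ is a line. ∎

The first of the following counterexamples thus has the least possible dimension. Their verification does not use the preceding results. We write $(y_0:y_1:y_2)$ and $(z_0:\dots:z_k)$ for the coordinates of $\mathbb{P}^2$ and $\mathbb{P}^k$.

**Proposition 4.3.** *For $k=1,2$, let $X_k\subset\mathbb{P}^{3k+3}$ be the double cover $t^2=y_0y_1z_0z_1$ of $\mathbb{P}^2\times\mathbb{P}^k$, embedded by $t$ and the products $y_iz_j$. Then $X_k$ is toric, $\mathbb{Q}$-factorial and covered by lines. No contraction of $X_k$ satisfying 3.2 (iii) is locally trivial with fiber a product of varieties of Picard number 1.*

*Proof.* Explicitly, $X_k$ is cut out on the cone over the Segre variety by the quadric $t^2=(y_0z_0)(y_1z_1)$, which misses the vertex. It is irreducible and normal, being a double cover of a smooth variety branched along a nonzero reduced divisor. The inverse image of the torus of $\mathbb{P}^2\times\mathbb{P}^k$ is a torus, given by $t^2=y_1z_1$ in the chart $y_0=z_0=1$. It acts diagonally on $\mathbb{P}^{3k+3}$ and preserves $X_k$. So $X_k$ is a finite toric cover of $\mathbb{P}^2\times\mathbb{P}^k$, and has the same fan.

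In particular $X_k$ is $\mathbb{Q}$-factorial of Picard number 2. Apart from the identity and the constant map, it therefore has just two contractions, the natural maps
$$f\colon X_k\to\mathbb{P}^k,\qquad g\colon X_k\to\mathbb{P}^2.$$

The fiber of $f$ over $z$ is the quadric $t^2=(z_0z_1)\,y_0y_1$ in a linear $\mathbb{P}^3$. It is a cone over a smooth conic if $z_0z_1\neq0$, and a double plane otherwise. Hence $X_k$ is covered by lines, and $f$ is not locally trivial.

Suppose that $\psi$ is a locally trivial contraction satisfying 3.2 (iii), with fiber a product of varieties of Picard number 1. It contracts a general ruling of a general fiber of $f$, so it is either $f$ or constant. Since $f$ is not locally trivial, $\psi$ is constant. Then $X_k$, which has Picard number 2, is itself a product of two varieties of positive dimension. The two projections must be $f$ and $g$. So $f$ is a trivial fibration, a contradiction. ∎

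*Remark* 4.4. For $X_1$ the general fiber of $g$ is a smooth conic, and $\phi=f$. For $X_2$ both $f$ and $g$ contract lines meeting $T$, so $Z$ is a point. In both cases the cover is visible in coordinates. Setting $t=bc$ exhibits $X_k$ as the quotient of the product of quadrics
$$\{b^2=y_0y_1\}\times\{c^2=z_0z_1\}\subset\mathbb{P}^3\times\mathbb{P}^{k+1}$$
by the involution $(b,c)\mapsto(-b,-c)$.

The examples locate the two steps that fail in the proof of [CDR08, Theorem 4.2]. That proof treats $\Delta_1\oplus\dots\oplus\Delta_r$ as saturated in $N$, whereas for $X_2$ it has index 2. It also uses that every reduced fiber is isomorphic to the general one [CDR08, Remark 3.3], whereas for $X_1$ a plane occurs among quadric cones.
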